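# Quasielastic Proton-Nucleus Scattering: Sign and Size of the Gribov Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gribov correction to quasielastic scattering, $pA\to pA^*$, has been calculated in particular models of the proton, with results of both signs. We fix its sign and bound its size for an arbitrary distribution of interaction eigenstates, to all orders of multiple interaction in the optical Glauber-Gribov theory. The eigenstates are assumed to have a common slope and to respect the black disk limit. The correction is negative whenever the nuclear profile satisfies one integral inequality, which we prove for oscillator densities and for Woods-Saxon densities with $R_A/a\le12.2$. The increase in opacity is bounded on both sides in terms of $pp$ data. For asymptotically heavy nuclei we find the exact range of the cross section and the exact condition under which the sign can change.

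## I. Introduction

A fast proton can be diffractively excited on one bound nucleon and de-excited on another. Such transitions are absent from the Glauber model [1] and give rise to the Gribov corrections [2]. They are summed to all orders by expanding the proton over eigenstates of the interaction [3,4], which may be modeled as color dipoles [5] or described by a distribution of cross sections [6]. For the total cross section the sign of the correction follows from the convexity of the exponential: the nucleus becomes more transparent.

This argument fails for large rapidity gap events in which the nucleus breaks up. An eigenstate with cross section $\sigma$ contributes to the quasielastic amplitude with the factor $\sigma e^{-\sigma T_A/2}$, which is neither convex nor concave. Fluctuations reduce the amplitude at the nuclear periphery, but enhance it where the thickness $T_A$ is large.

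Kopeliovich, Potashnikova and Schmidt [7] studied this competition in four dipole models and discovered that the nucleus can become more opaque. For tungsten at HERA-B their two realistic models lower the Glauber value of 88.2 mb to 73.0 and 77.3 mb. For lead at the LHC, however, their result moves up slightly, from 141.4 to 142.1 and 142.8 mb, which is within their 1% accuracy. Alvioli et al. [8] added nucleon correlations and found an increase for lead at RHIC, from 58.5 to 72.0 and 73.9 mb. Guzey, Kryshen and Zhalov [9] found a 25% decrease in the related process of incoherent $\rho$ photoproduction. Each of these calculations uses a specific distribution of eigenstates, and we know of no general result on the sign.

To state ours, define the opacity factor $\kappa$ by

$$
\sigma_{qel}=Q(\kappa)\equiv\frac1\kappa\int d^2b\left[e^{-\kappa\sigma_{in}T_A(b)}-e^{-\kappa\sigma_{tot}T_A(b)}\right],\tag{1}
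$$

where $\sigma_{tot}$ and $\sigma_{in}$ refer to $pN$ collisions. The Glauber model is $\kappa=1$. A value $\kappa>1$ means stronger absorption and a smaller cross section. We prove that

$$
\left[1-\frac{2\omega}{(1+\lambda)^2}\right]^{-1/2}\le\ \kappa\ \le\ 1+\omega .\tag{2}
$$

Here $\omega$ is the ratio of forward single diffraction to forward elastic scattering, and $\lambda\sigma_{tot}$ is an upper limit for the eigenstate cross sections. The opaqueness found in [7] therefore does not depend on the proton wave function or on the shape of the dipole cross section.

Sect. II lists the assumptions and puts the multiple scattering series in a convenient form. Sect. III derives Eq. (2) under one condition on the nuclear profile, and Sect. IV proves this condition for the standard densities. Very heavy nuclei are treated in Sect. V.

## II. Eigenstate representation

### A. The distribution of eigenstates

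We work in the framework of [7]. The eigenstates are frozen while crossing the nucleus, the nucleons are uncorrelated, and the optical limit is taken. The partial amplitude of an eigenstate on a nucleon is imaginary, with profile $(\sigma/4\pi B)e^{-l^2/2B}$ and a common slope $B$.

From now on $\sigma$ is measured in units of $\sigma_{tot}$, and $T(b)=\sigma_{tot}T_A(b)$. The distribution $P$ of eigenstates obeys [3,4]

$$
\langle\sigma\rangle=1,\qquad \langle\sigma^2\rangle=1+\omega .
$$

The quantity $\omega$ is called $R_{sd}$ in [7]. We also define $\xi=\sigma_{el}/\sigma_{tot}=\sigma_{tot}/16\pi B$.

The elastic-to-total ratio of an eigenstate is $\xi\sigma$. Our only restriction on $P$ is that this ratio does not exceed its black disk value,

$$
0\le \xi\sigma\le \tfrac12 .\tag{3}
$$

For the explicit constant on the left of Eq. (2) we also assume $\xi\le3/8$, which holds at all measured high energies. We then take any number $\lambda$ such that

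$$
\sigma\le\lambda\ \text{ for all eigenstates},\qquad \lambda^2(1-2\xi)\ge1 .\tag{4}
$$

If $\xi\le0.3$, the choice $\lambda=1/(2\xi)$ is always allowed, so Eq. (2) can be written in terms of $pp$ data alone. The two saturated dipole models of [7] allow $\lambda=3/2$.

### B. Quasielastic cross section to all orders

Completeness of the nuclear final states gives [7]

$$
\sigma_{qel}=\int d^2b\,\Big\langle\!\Big\langle e^{-(\sigma+\sigma')T/2}\big(e^{\xi\sigma\sigma'T}-1\big)\Big\rangle\!\Big\rangle ,\tag{5}
$$

where $\sigma$ and $\sigma'$ are averaged independently. Introduce

$$
N(s)=\int d^2b\,T e^{-sT},\qquad s_u=\frac{\sigma+\sigma'}2-u\sigma\sigma',\qquad \overline F=\langle\!\langle\sigma\sigma'F\rangle\!\rangle .
$$

The bar is a normalized average because $\langle\sigma\rangle=1$. For $0\le u\le\xi$, Eq. (3) gives $s_u\ge\frac12\max(\sigma,\sigma')$.

Since $\partial_ue^{-s_uT}=\sigma\sigma'Te^{-s_uT}$, Eqs. (5) and (1) become

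$$
\sigma_{qel}=\int_0^\xi du\ \overline{N(s_u)},\qquad Q(\kappa)=\int_0^\xi du\ N\big(\kappa(1-u)\big).\tag{6}
$$

The function $N$ is strictly decreasing, convex and vanishes at infinity. Hence $Q$ falls from $\xi N(0)$ to zero, and Eq. (1) defines $\kappa$ uniquely. All the bounds below are proved at each fixed $u$.

## III. Bounds on the nuclear opacity

### A. The strongest possible suppression

We have $\overline{s_u}=(1+\omega)-u(1+\omega)^2$, which is at most $(1+\omega)(1-u)$. Jensen's inequality then gives, for any nuclear profile,

$$
\sigma_{qel}\ \ge\ \int_0^\xi du\,N\big((1+\omega)-u(1+\omega)^2\big)\ \ge\ Q(1+\omega).\tag{7}
$$

Thus $\kappa\le1+\omega$. The first inequality is an equality for a beam with one passive state, $\sigma=0$, and one active state, $\sigma=1+\omega$, as in [4].

### B. Two-component beams

The bound in the other direction is harder, because the convexity of $N$ works against it. We use the moment

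$$
m(u)=(1-u)^2\,\overline{s_u^{-2}}
=(1-u)^2\sum_{k\ge0}\frac{u^k}{k!}\int_0^\infty d\tau\,\tau^{k+1}\big\langle\sigma^{k+1}e^{-\sigma\tau/2}\big\rangle^2 .\tag{8}
$$

We show that Eq. (3) implies $m(u)<1$ whenever $\omega>0$, and that for $\xi\le3/8$ and $\lambda$ as in Eq. (4),

$$
m(u)\le1-\frac{2\omega}{(1+\lambda)^2}.\tag{9}
$$

By Eq. (8), $m$ is a convex functional of $P$, while $\omega$ is linear in $P$. Every distribution with unit mean is a mixture of distributions with unit mean and at most two components [10]. Explicitly, apart from a possible atom at $\sigma=1$, the pair $\sigma_1<1<\sigma_2$ enters with weight $(\sigma_2-\sigma_1)P(d\sigma_1)P(d\sigma_2)/\langle(\sigma-1)_+\rangle$. It is therefore enough to treat one such pair.

Let its probabilities be $p$ and $q$, so that

$$
\omega=pq(\sigma_2-\sigma_1)^2=(1-\sigma_1)(\sigma_2-1).
$$

Set $\sigma_0=1$, $e_i=1-u\sigma_i$, and $s=s_u(\sigma_1,\sigma_2)=(\sigma_1e_2+\sigma_2e_1)/2$. Then

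$$
\overline{s_u^{-2}}\le\frac{p^2}{e_1^2}+\frac{q^2}{e_2^2}+\frac{2pq\,\sigma_1\sigma_2}{s^2}
=\Big(\frac p{e_1}+\frac q{e_2}\Big)^2-\frac{\omega}{2e_1e_2s^2}.
$$

The first step is an equality unless $\sigma_1=0$. The second uses $\sigma_1\sigma_2e_1e_2=s^2-(\sigma_2-\sigma_1)^2/4$. Since $e_0=pe_1+qe_2$, we also have

$$
e_0\Big(\frac p{e_1}+\frac q{e_2}\Big)=1+\epsilon,\qquad \epsilon=\frac{u^2\omega}{e_1e_2}.
$$

Now put $\theta_i=1-2u\sigma_i$ and $w=\theta_1\theta_2$, so that $2e_i=1+\theta_i$ and $4us=1-w$. The last two relations combine into

$$
1-m\ \ge\ \frac{\omega}{2s^2}\ \frac{(1+\theta_0)^2-(1-w)^2(1+\epsilon/2)}{(1+\theta_1)(1+\theta_2)} .\tag{10}
$$

Eq. (3) means $0\le\theta_2\le\theta_0\le\theta_1\le1$, with $\theta_0>0$. Hence

$$
\epsilon=\frac{(\theta_1-\theta_0)(\theta_0-\theta_2)}{(1+\theta_1)(1+\theta_2)}\le\frac{\theta_0}2 .
$$

The numerator in Eq. (10) is then at least $\theta_0(7/4+\theta_0)>0$, which proves $m<1$.

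For Eq. (9), note that $\theta_0\ge1/4$ when $\xi\le3/8$. In this case

$$
(1+\theta_0)^2-(1-w)^2(1+\theta_0/4)-2\theta_0(1+w)\ge0\qquad(0\le w\le\theta_0).
$$

Indeed, the left side is concave in $w$, and its endpoint values are $\theta_0(\theta_0-1/4)$ and $\theta_0(1-\theta_0)(7+\theta_0)/4$.

The denominator $(1+\theta_1)(1+\theta_2)$ is at most $2(1+w)$. Also, $s_u$ does not decrease with its first argument, so $s\le s_u(1,\sigma_2)\le(1+\lambda\theta_0)/2$. Therefore

$$
1-m\ \ge\ \frac{2\omega\,\theta_0}{(1+\lambda\theta_0)^2}\ \ge\ \frac{2\omega}{(1+\lambda)^2}.
$$

The last step is equivalent to $(1-\theta_0)(\lambda^2\theta_0-1)\ge0$, which follows from Eq. (4). This proves Eq. (9).

### C. The weakest possible suppression

Regard $N$ as a function of $y=s^{-2}$ and write $\Phi(y)=N(y^{-1/2})$. Its derivative is $\Phi'=\frac12s^3\int d^2b\,T^2e^{-sT}$. So $\Phi$ is concave precisely when this expression does not decrease with $s$, that is, when

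$$
\int d^2b\ h\big(sT(b)\big)\ge0\quad\text{for all }s>0,\qquad h(x)=x^2(3-x)e^{-x}.\tag{11}
$$

This condition involves only the shape of the profile, and neither its normalization nor $P$.

If it holds, Jensen's inequality in the variable $y$ gives

$$
\overline{N(s_u)}\le\Phi\big(\overline{s_u^{-2}}\big)=N\Big(\frac{1-u}{\sqrt{m(u)}}\Big).
$$

Inserting this in Eq. (6) and using Sect. III B, we obtain the main result.

*For a nucleus satisfying Eq. (11), every distribution obeying Eq. (3) with $\omega>0$ gives a quasielastic cross section strictly below the Glauber value. If $\xi\le3/8$, Eq. (2) holds for every $\lambda$ satisfying Eq. (4).*

Concavity and $\Phi(0)=0$ also give $N(\kappa s)\ge N(s)/\kappa^2$ for $\kappa\ge1$. Together with Eq. (7), this yields a form free of nuclear parameters,

$$
\frac1{(1+\omega)^2}\le\frac{\sigma_{qel}}{\sigma_{qel}^{\rm Glauber}}<1 .\tag{12}
$$

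The single-scattering term corresponds to $u=0$. There $m=\langle\!\langle4\sigma\sigma'/(\sigma+\sigma')^2\rangle\!\rangle\le1$, so this term is suppressed even for unbounded distributions, such as those of the quadratic dipole models in [7].

## IV. Nuclear densities

We now prove Eq. (11). Write $x=sT(b)$ and $t=sT(0)$. The profiles considered decrease with $b$, so only $t>3$ needs attention. We call the contributions of $x<3$ and $x>3$, up to a common factor, $H_+$ and $-H_-$.

The following elementary facts are needed:

$$
\int_0^3 h\,\frac{dx}x=1+5e^{-3}>1.2489,\qquad \int_3^\infty|h|\,\frac{dx}x=5e^{-3},\qquad \max_{x\ge3}|h|<0.342 .\tag{13}
$$

The maximum is at $x=3+\sqrt3$. We also need

$$
J(t)=\int_3^t x|h|\,dx=159e^{-3}-e^{-t}(t^4+t^3+3t^2+6t+6)\le\min\{7.92,\ 0.1085\,t^2\}.\tag{14}
$$

To check the second bound, note that $0.1085t^2-J$ has derivative $t(0.217-|h(t)|)$. Its only local minimum with $t>3$ lies between 6.5 and 6.6. At 6.5 the function exceeds 0.022, and on that interval its derivative exceeds $-0.04$. It is therefore positive.

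### A. Profiles convex in $b^2$

If $T$ is convex in $b^2$, as for any positive sum of Gaussians, then $|db^2/dT|$ does not increase with $T$. The integral (11) is then a positive superposition of the integrals $\int_0^{t'}h\,dx=t'^3e^{-t'}$, so the condition holds.

This class shows that the constant in Eq. (2) cannot be improved under our assumptions. For $T=T_0(1-b^2/R_A^2)_+$ and $T_0\to\infty$ one has $N\propto s^{-2}$. For $\xi\to0$ a two-component beam then gives $\kappa^{-2}=1-2\omega/(\sigma_1+\sigma_2)^2$. Taking $\sigma_2=\lambda$ and $\sigma_1\to1$ reproduces the coefficient $2/(1+\lambda)^2$.

### B. Oscillator density

For light nuclei $\rho\propto(1+\delta r^2/r_0^2)e^{-r^2/r_0^2}$ with $0<\delta\le2$. Carbon has $\delta=4/3$ and oxygen has $\delta=2$. The thickness is

$$
T\propto(\gamma+v)e^{-v},\qquad v=b^2/r_0^2,\qquad \gamma=\frac1\delta+\frac12\ge1 .
$$

Folding with the Gaussian $pN$ profile multiplies both $r_0^2$ and $\gamma+1$ by $1+2B/r_0^2$, as a Fourier transform shows. The folded thickness thus belongs to the same family.

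We have $|dv|=W\,dx/x$ with $W=(\gamma+v)/(\gamma+v-1)$. Everywhere $W\ge1$, and $W\le2$ for $v\ge1$. Splitting the negative part at $v=1$ gives

$$
H_-\le0.342+10e^{-3}<0.85<H_+ .
$$

### C. Woods-Saxon density

Let $\rho=\rho_0n(r)$. We measure lengths in units of the edge thickness $a$, so that

$$
n(r)=\frac1{1+e^{r-R}},\qquad R=\frac{R_A}{a}.
$$

We prove Eq. (11) for $1\le R\le12.2$. With $r=\sqrt{b^2+z^2}$, define

$$
I(b)=\int_0^\infty n\,dz,\qquad \nu(b)=\int_0^\infty\frac{n(1-n)}r\,dz,\qquad \Omega=\frac I\nu .
$$

Then $T=2\mu I$, where $\mu=\rho_0a\sigma_{tot}$. Since $I'=-b\nu$, we have $b\,|db|=\Omega\,dx/x$.

#### 1. Bounds on $\Omega$

The ratio of the integrands of $I$ and $\nu$ is $\Lambda(r)=r(1+e^{R-r})$. It follows that

$$
\Omega\ge b,\qquad\text{and}\qquad \Omega\ge1.3R\quad\text{for }b\ge1,\ R\le12.2 .\tag{15}
$$

For the second bound we check $\Lambda\ge1.3R$ in three ranges.

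- For $1\le r<0.3R$, we have $\Lambda>e^{0.7R}\ge0.7eR$.
- For $\max(1,0.3R)\le r\le R$, we have $re^{R-r}\ge R$, so $\Lambda\ge1.3R$.
- For $r\ge R$, the ratio $\Lambda/R$ at fixed $r/R$ does not increase with $R$, so we may take $R=12.2$. The convex function $\Lambda$ has its minimum where $e^{r-R}=r-1$, which is at $r>14.82$. There $\Lambda=r+1+1/(r-1)>15.89>1.3R$.

Next, integration by parts shows that the measure $n(1-n)\,dz/r$ has moments $\nu$, $n(b)$ and $I$ of orders 0, 1 and 2 in $z$. The Schwarz inequality gives

$$
n^2(b)\,\Omega\le I^2 .\tag{16}
$$

Finally, put $g=e^{b-r}$ and $\zeta=e^{R-b}$. Then $n=\zeta g/(1+\zeta g)$ and $\nu=\int dz\,n^2/(\zeta rg)$. Two more applications of the Schwarz inequality give

$$
I^2\le\nu\,\zeta\!\int rg\,dz,\qquad \zeta\Big(\int g\,dz\Big)^2\le I\!\int g(1+\zeta g)\,dz .
$$

We have $\int rg\le(b+1)\int g$, because $r\le b+z^2/r$ and $\int(z^2/r)g=\int g$. Since $r-b$ is concave in $z^2$, we also have $g^2(z)\le g(\sqrt2z)$, so $\int g^2\le\int g/\sqrt2$. Hence

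$$
\Omega\le(b+1)\Big(1+\frac\zeta{\sqrt2}\Big),\qquad \big[1-n^2(b)\big]\,\Omega\le\sqrt2\,(b+1).\tag{17}
$$

The second form uses $(1+2\zeta)(1+\zeta/\sqrt2)\le\sqrt2(1+\zeta)^2$. Eqs. (16) and (17) hold for every $R$.

#### 2. The periphery versus the center

Let $x=3$ at $b=b_*$, and write $I_*=I(b_*)$ and $I_0=I(0)=\ln(1+e^R)$. Here $H_+=\int_{b_*}^\infty h\,b\,db$ and $H_-=\int_0^{b_*}|h|\,b\,db$.

If $b_*<1$, then $H_-<0.171$. Since $|d\ln I/db|\le1$, we have $x>1$ at $b=1$. Eq. (15) then gives $H_+\ge\int_0^1h\,dx/x=1-1/e>H_-$.

Now let $b_*\ge1$ and put $L=\max(b_*,1.3R)$. Eqs. (13) and (15) give $H_+\ge1.2489L$. Split $H_-=H_1+H_2$ by inserting the weights $n^2(b)$ and $1-n^2(b)$. Using $I=I_0x/t=I_*x/3$ with Eqs. (13), (14), (16) and (17), we get

$$
H_1\le\min\{0.1085\,I_0^2,\ 0.88\,I_*^2\},\qquad H_2\le0.3521\,(b_*+1).
$$

In particular,

$$
H_+-H_2\ge1.1658\,R-0.3521 .\tag{18}
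$$

Three cases remain. Since $I_0^2$ is convex in $R$, a linear upper bound on it needs checking only at the ends of an interval.

**(i) $1\le R\le10$.** The right side of Eq. (18) exceeds $0.1085I_0^2$ at both ends: $0.81>0.19$ and $11.30>10.86$.

**(ii) $10\le R\le12.2$ and $b_*\ge R-0.45$.** Write $I=\int_b^\infty\sqrt{r^2-b^2}\,(-n')\,dr$. The Schwarz inequality gives

$$
I^2\le2n(b)\int_b^\infty rn\,dr\le2n(b)\Big[R\ln(1+\zeta)+\frac{\pi^2}{12}\Big].
$$

At $b=R-0.45$ we have $n<0.6107$ and $\ln(1+\zeta)<0.9433$. Since $I$ decreases with $b$, this gives $H_1\le1.014R+0.885$, which is below the right side of Eq. (18).

**(iii) $10\le R\le12.2$ and $b_*\le R-0.45$.** Here we estimate $H_2$ by the maximum of $|h|$. With $|db|=dn/[n(1-n)]$ and $n_1=1/(1+e^{-0.45})$,

$$
H_2\le0.342\,(R-0.45)\,(1-n_1-\ln n_1)\le0.302\,(R-0.45).
$$

Adding $0.1085I_0^2$ gives less than 13.8 at $R=10$ and less than 19.71 at $R=12.2$. The lower bound $H_+\ge1.6235R$ exceeds 16.2 and 19.80 at these points.

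In every case $H_+>H_-$, which proves Eq. (11).

### D. Consequences for HERA-B, RHIC and LHC

The commonly used parameters [11] are $(R_A,a)=(6.51,0.535)$ fm for $^{184}$W, $(6.38,0.535)$ fm for Au, and $(6.62,0.546)$ fm for Pb. All three have $R_A/a<12.2$, and lighter nuclei have smaller ratios. The correction is thus negative for these densities at any energy where the assumptions of Sect. II apply.

For the HERA-B estimate $\omega=0.065$ of [7], with $\lambda=3/2$, Eqs. (2) and (12) give

$$
1.010\le\kappa\le1.065,\qquad 0.88<\sigma_{qel}/\sigma_{qel}^{\rm Glauber}<1 .
$$

In [7] the cross section of target dissociation, $pA\to pY$, is a fixed multiple of $\sigma_{qel}$. In that approximation it obeys the same bounds.

For heavy nuclei we have taken $T_A$ to be the projection of a Woods-Saxon density. If the range of the $pN$ interaction is absorbed into a larger $a$, the ratio $R_A/a$ decreases and the proof still applies. We have not proved Eq. (11) for the exact Gaussian convolution of a Woods-Saxon density used in [7]. For that profile the upper bound on $\sigma_{qel}$ remains conditional on Eq. (11).

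## V. Very heavy nuclei

We now let $R_A\to\infty$ at fixed $\rho_0$ and $a$. We consider distributions on $[0,\lambda]$ with $\lambda>1$ and $\xi\lambda\le1/2$. Eq. (11) is not assumed.

### A. The exact range of the cross section

The starting point is $N(s)=2\pi a^2\int_0^{T(0)}dT\,\Omega\,e^{-sT}$. The bounds $n(b)e^{-z^2/2b}\le n(r)\le\zeta g$ give

$$
n(b)\sqrt{\pi b/2}\le I\le\zeta(b+1).
$$

At fixed $T>0$ and $R\to\infty$, these force $\zeta\to0$ and $b/R\to1$. Then $\Omega/R\to1$, by $\Omega\ge b$ and Eq. (17).

Eqs. (16) and (17) also give $\Omega\le I^2+\sqrt2(b+1)$. From $r\ge(b+z)/\sqrt2$ we get $b\le\sqrt2\,[R+\ln(\sqrt2/I)]$. These estimates justify dominated convergence and also control small $s$:

$$
\frac{sN(s)}{2\pi aR_A}\to1,\qquad \frac{s^2N(s)}{2\pi aR_A}\le\frac{I_0}{R}\,\frac{\varphi(t)}\mu+Cs .\tag{19}
$$

The limit is uniform on compact intervals of $s>0$. The inequality holds for $s\le\lambda$, with $C$ independent of $R\ge1$. As before $t=sT(0)$, and

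$$
\varphi(t)=\frac1{2t}\int_0^tx^2e^{-x}dx,\qquad \varphi_0=\max\varphi\approx0.194 .
$$

Since $\sigma\sigma'\le4s_u^2$, the integrand of Eq. (6) divided by $R_A$ is uniformly bounded. For fixed $P$ we therefore get

$$
\frac{\sigma_{qel}}{2\pi aR_A}\to\langle\!\langle K(\sigma,\sigma')\rangle\!\rangle,\qquad K=-\ln\Big(1-\frac{2\xi\sigma\sigma'}{\sigma+\sigma'}\Big).\tag{20}
$$

Write $K=\ln(\sigma'+\sigma)-\ln(\sigma'+\theta'\sigma)$, with $\theta'=1-2\xi\sigma'\in[0,1]$. This form shows that $\partial_\sigma^2K\le0$ and $\partial_\sigma^3K\ge0$. By the first inequality, applied to each variable in turn, Eq. (20) never exceeds the Glauber value $-\ln(1-\xi)$.

The second inequality fixes the range at given $\omega$, by the classical Markov-Krein argument [12]. Let $f'''\ge0$. The quadratic that meets $f$ at $0$ and is tangent to it at $1+\omega$ lies below $f$ on $[0,\lambda]$. The quadratic that meets $f$ at $\lambda$ and is tangent at $\sigma_-=1-\omega/(\lambda-1)$ lies above it. The average of a quadratic depends only on $\omega$.

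Applying this to each variable of $K$, we find that Eq. (20) is smallest for the beam with components $\{0,1+\omega\}$ and largest for the beam with components $\{\sigma_-,\lambda\}$. Mixtures of the two give all intermediate values. For $\xi=1/6$, $\omega=0.065$ and $\lambda=3/2$, the exact range rounds to

$$
0.945\le\sigma_{qel}/\sigma_{qel}^{\rm Glauber}\le0.973 .
$$

### B. When the sign can change

The limit (20) is not uniform in $P$. A state with $\sigma\sim1/T(0)$ scatters throughout the nuclear volume, and its contribution also grows as $R_A$.

To find the supremum over all $P$, with $\omega$ now free, note that Eq. (5) expanded in $\xi$ is a sum of squares and is thus convex in $P$. Two-component beams again suffice. Consider a sequence of them along which $\sigma_1$, $\sigma_2$ and $p$ converge.

If $\sigma_1$ stays away from zero, Eq. (20) applies and the limit is at most the Glauber value. If $\sigma_1\to0$, then $q\to1/\sigma_2$ and the interference term vanishes. By Eq. (19), the upper limit of $\sigma_{qel}/2\pi aR_A$ is then at most

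$$
-q^2\ln(1-\xi/q)+(1-q)^2\,\xi\varphi_0/\mu .
$$

This value is reached for $\sigma_1=t_0/T(0)$, where $t_0$ maximizes $\varphi$. To see this, insert $T(b)/T(0)\to\sqrt{1-b^2/R_A^2}$ in the definition of $N$ and use Fatou's lemma.

The expression is convex in $q\in[1/\lambda,1]$, as its expansion in $\xi$ shows term by term. Its maximum is at an endpoint, so

$$
\lim_{R_A\to\infty}\ \sup_P\frac{\sigma_{qel}}{2\pi aR_A}=\max\Big\{-\ln(1-\xi),\ -\frac{\ln(1-\lambda\xi)}{\lambda^2}+\Big(1-\frac1\lambda\Big)^2\frac{\xi\varphi_0}\mu\Big\}.
$$

The Glauber value can be exceeded at leading order in $R_A$ if and only if

$$
\rho_0a\sigma_{tot}<\frac{\varphi_0\,\xi\,(1-1/\lambda)^2}{\lambda^{-2}\ln(1-\lambda\xi)-\ln(1-\xi)} .\tag{21}
$$

Some restriction on the nuclear profile, such as Eq. (11), is therefore unavoidable. A positive correction at this order needs an edge that is thin compared with the mean free path. For $\xi=1/6$ and the largest allowed value $\lambda=3$, the right side of Eq. (21) is 0.14. Real nuclear matter at HERA-B has $\rho_0a\sigma_{tot}\approx0.36$, well above this threshold.

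## VI. Conclusions

The opaqueness seen in the dipole calculations of [7] is a general property of quasielastic scattering in the optical Glauber-Gribov theory. For oscillator densities, and for Woods-Saxon densities as sharp as that of lead, any fluctuation of the cross section within the black disk limit lowers $\sigma_{qel}$. This holds with all inelastic corrections and all elastic rescatterings included, and Eqs. (2) and (12) bound the size of the effect.

The sign is decided by the diffuse nuclear edge, where the loss caused by fluctuations outweighs the gain in the center. For very large nuclei, Eq. (21) gives the exact point at which this balance can be reversed.

We have not treated nucleon correlations, corrections to the optical limit, a slope that varies between eigenstates, or gluonic fluctuations with a short coherence length. For the densities covered here, a quasielastic cross section above the Glauber value, such as that reported in [8], must come from effects of this kind. No choice of frozen eigenstates obeying Eq. (3) can produce it.
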